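\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\LC}{\Lambda C}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ch}[1]{\underline{#1}}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1.}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
\LARGE\bf A Diagonal Proof of the Storage Theorem\\ for Mixed Logic\\[1cm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Storage operators were introduced by J-L. Krivine in 1990 to obtain call-by-value evaluation of data inside a call-by-name calculus. K. Nour later defined a type system $M2$, in which classical and intuitionistic predicate variables coexist, and proved that every term of type $\forall x\{N^C[x]\to\neg\neg N[x]\}$ is a storage operator for classical integers. His proof describes the head reduction of the operator and that of a classical integer, and then interleaves the two.

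We give a short proof which describes neither reduction. It consists of a standard realizability interpretation and a diagonal argument over the possible results of the operator. The only outside result it uses is the Church--Rosser theorem.
\end{abstract}

\section{Introduction}

In 1990, J-L. Krivine showed that a type can force a $\lambda$-term to evaluate its argument before passing it on (see \cite{K90}). Let $N[x]$ be the type of integers and $N^*[x]$ its G\"odel translation. Every term of type $\forall x\{N^*[x]\to\neg\neg N[x]\}$ in the intuitionistic system $AF2$ is then a storage operator for Church integers. Following an idea of M. Parigot (see \cite{P}), Krivine proved that these terms also compute the value of a classical integer, that is, of a term which receives an integer type with the help of a control operator $C$ (see \cite{K94a}).

K. Nour extended this to operators which themselves contain $C$ (see \cite{N}). His system $M2$ has two kinds of predicate variables and permits classical reasoning on one of them. Write $N^C[x]$ for the type of integers formed with a classical variable. His main result (Theorem 6.3 of \cite{N}) is the following.
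\begin{quote}
If $\vdash_{M2}T:\forall x\{N^C[x]\to\neg\neg N[x]\}$, then for each $n$ there is a term $\tau_n\simeq_\beta\ch n$ such that, for every classical integer $\theta$ of value $n$, the term $(T)\theta f$ head reduces to $(f)\sigma(\tau_n)$ for some substitution $\sigma$.
\end{quote}
The difficulty is that $\tau_n$ must not depend on $\theta$. The proof in \cite{N}, the only one we know for $M2$, has three parts. It first describes how a classical integer computes and backtracks, using an auxiliary type system and stack constants. It then constructs $\tau_n$ by running $T$ on a symbolic integer, and shows by an analysis of typings that this run ends. Finally it proves that the run on $\theta$ follows the symbolic one, although it may jump back to earlier stages.

This raises two questions:
\begin{itemize}
\item Must $\tau_n$ be constructed in order to know that it exists?
\item Must one keep track of the backtracking of a classical integer?
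\end{itemize}

In this paper we show that neither is necessary. Suppose that every candidate $\tau\simeq_\beta\ch n$ is refuted by some classical integer $\theta_\tau$. We regard the whole family $(\theta_\tau)$ as a single argument for $T$, and interpret $\perp$ as ``the computation succeeds in at least one coordinate $\tau$''. The family realizes the input type, by an induction on $n$ (Lemma 5.1). So $T$ succeeds in some coordinate, which is a contradiction. The same argument gives the propositional form of the theorem (Theorem 6.4 of \cite{N}) and Krivine's theorem on classical integers.

The closest earlier work is Krivine's semantic proof of his storage theorems \cite{K90,K94b}. From it we take the plan of choosing the interpretation of $\perp$ so that the argument realizes the input type and $f$ realizes $\neg N[s^n(0)]$. He also used semantics for variables restricted to types ending with $\perp$, as reported in \cite{Ng}. The material of sections 3 and 4 is an adaptation of his methods (see \cite{Kbook,K09}), and we prove it only to be self-contained. Our account of his proofs follows \cite{Ng,Ns}; we have not been able to consult the text of \cite{K94b}.

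Our contribution is the argument of section 5, which replaces both the symbolic run and its simulation. It chooses a witness in each coordinate, as one does in the proof of \L o\'s's theorem. These families of witnesses take the place of the indexed variables $x_{k,a,b,\overline c}$ of \cite{N}.

\section{Pure and typed $\lambda C$-calculus}

\subsection{The $\lambda C$-calculus}

\begin{itemize}
\item $\LC$ is the set of $\lambda$-terms with one constant $C$, taken up to renaming of bound variables. Application is written $(t)u$. Substitutions are simultaneous and avoid capture.
\item A \emph{stack} is a finite, possibly empty, sequence $\pi$ of terms, and $(t)\pi$ is $t$ applied successively to the members of $\pi$. Thus $(t)u\pi$ means $((t)u)\pi$.
\item We put $(g)^0x=x$ and $(g)^{k+1}x=(g)u$, where $u=(g)^kx$. The Church integer $\ch n$ is $\lambda x\lambda g(g)^nx$.
\item We write $\to_\beta$ for $\beta$-reduction in any number of steps, and $\simeq_\beta$ for $\beta$-equivalence. For these relations $C$ behaves like a free variable. We use the Church--Rosser theorem in this form: if $t\simeq_\beta w$ and $w$ is normal, then $t\to_\beta w$ (see \cite{B}).
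\item Head $C$-reduction $\succ_C$ is the reflexive and transitive closure of the rules
\[
\mbox{(R1)}\ \ (\lambda x\,u)v\pi\ \to\ (u[v/x])\pi,\qquad\qquad
\mbox{(R2)}\ \ (C)t\pi\ \to\ (t)\lambda x(x)\pi,
\]
where in (R2) the variable $x$ is not free in $\pi$. Both rules are stable under substitution, so $t\succ_Ct'$ implies $\sigma(t)\succ_C\sigma(t')$.
\end{itemize}

\subsection{The $C2$ and $M2$ type systems}

\begin{itemize}
\item Types are second order formulas built with $\perp$, $\to$ and $\forall$, over a language containing a constant $0$ and a unary function symbol $s$. We write $\neg A$ for $A\to\perp$, and $A,B\to F$ for $A\to(B\to F)$.
\item A set of equations between first order terms is fixed, and $a\approx b$ means that $a=b$ is an equational consequence of it. So $\approx$ is a congruence, stable under substitution. As in \cite{N}, the equations are assumed to be \emph{adequate}: $s(a)\not\approx0$, and $s(a)\approx s(b)$ implies $a\approx b$.
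\item In each arity there are \emph{ordinary} predicate variables $X,Y,\dots$ and \emph{classical} ones $X_C,Y_C,\dots$ The \emph{classical types} are $\perp$, the atomic formulas $X_C(a_1,\dots,a_r)$, and the formulas $A\to G$ and $\forall vG$, where $G$ is a classical type, $A$ is any type and $v$ is any variable.
\end{itemize}

The rules of $M2$ are the following.
\begin{itemize}
\item[(0)] $\Gamma\vdash C:\forall X_C\{\neg\neg X_C\to X_C\}$.
\item[(1)] $\Gamma\vdash x:A$ whenever $x:A$ is in $\Gamma$.
\item[(2)] From $\Gamma,x:A\vdash t:B$ infer $\Gamma\vdash\lambda x\,t:A\to B$.
\item[(3)] From $\Gamma\vdash t:A\to B$ and $\Gamma\vdash u:A$ infer $\Gamma\vdash(t)u:B$.
\item[(4)] From $\Gamma\vdash t:A$ infer $\Gamma\vdash t:\forall vA$, for a variable $v$ of any kind which is not free in $\Gamma$.
\item[(5)] From $\Gamma\vdash t:\forall vA$ infer $\Gamma\vdash t:A[G/v]$. Here $G$ is a first order term if $v$ is an individual variable, any type if $v$ is an ordinary predicate variable, and a classical type if $v$ is a classical one.
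\item[(6)] From $\Gamma\vdash t:A[a/x]$ and $a\approx b$ infer $\Gamma\vdash t:A[b/x]$.
\end{itemize}
The system $AF2$ has only ordinary predicate variables and the rules (1)--(6). The system $C2$ is $AF2$ with the additional axiom $\Gamma\vdash C:\forall X\{\neg\neg X\to X\}$.

\section{Properties of the $M2$ type system}

In this section and the next, $L$ is either $\LC$ or the set of $\lambda C$-terms over some larger set of variables.

\begin{itemize}
\item A set $S\subseteq L$ is \emph{saturated} if $t\in S$ whenever $t$ reduces by (R1) to an element of $S$.
\item A set $P\subseteq L$ is a \emph{pole} if $t\in P$ whenever $t\succ_Ct'$ and $t'\in P$.
\item For $R,S\subseteq L$, let $R\to S=\{t\in L:(t)u\in S\mbox{ for all }u\in R\}$.
\item Fix a pole $P$. For a set $\Pi$ of stacks, let
\[\Pi^\perp=\{t\in L:(t)\pi\in P\mbox{ for all }\pi\in\Pi\}.\]
The sets of this form are called \emph{classical}.
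\end{itemize}

\begin{lemma}
1) $P$ is classical, and every classical set is saturated.\\
2) If $S$ is saturated (resp.\ classical), so is $R\to S$ for every $R\subseteq L$. An intersection of saturated (resp.\ classical) sets is saturated (resp.\ classical).\\
3) If $S$ is classical, then $C\in((S\to P)\to P)\to S$.
\end{lemma}
\begin{pf}
If $t$ reduces to $t'$ by (R1), then $(t)\pi$ reduces to $(t')\pi$ by (R1). Hence $\Pi^\perp$ is saturated, and $R\to S$ is saturated when $S$ is. Saturation is clearly preserved by intersections. The rest of 1) and 2) follows from the identities
\[
P=\{\mbox{empty stack}\}^\perp,\quad
R\to\Pi^\perp=\{u\pi:u\in R,\ \pi\in\Pi\}^\perp,\quad
\bigcap_i\Pi_i^\perp=\Bigl(\bigcup_i\Pi_i\Bigr)^\perp .
\]
For 3), let $S=\Pi^\perp$, $t\in(S\to P)\to P$ and $\pi\in\Pi$. For every $u\in S$ we have $(\lambda x(x)\pi)u\succ_C(u)\pi\in P$, so $\lambda x(x)\pi\in S\to P$. Therefore $(C)t\pi\succ_C(t)\lambda x(x)\pi\in P$. This shows that $(C)t\in S$.
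\end{pf}

Let $D$ be the algebra of first order terms modulo $\approx$. An $r$-ary \emph{predicate} is a map from $D^r$ to the saturated subsets of $L$. It is \emph{classical} if all its values are classical. A \emph{valuation} $\rho$ assigns elements of $D$ to the individual variables, predicates to the ordinary variables, and classical predicates to the classical variables. It gives a value $\rho(a)\in D$ to each first order term $a$. We define $|A|_\rho\subseteq L$ as follows:
\begin{itemize}
\item $|A|_\rho=P$ if $A$ is $\perp$ or an atomic formula headed by a predicate symbol;
\item $|X(a_1,\dots,a_r)|_\rho=\rho(X)(\rho(a_1),\dots,\rho(a_r))$ for a variable $X$ of either kind;
\item $|A\to B|_\rho=|A|_\rho\to|B|_\rho$;
\item $|\forall vA|_\rho$ is the intersection of the sets $|A|_{\rho'}$, over the valuations $\rho'$ which agree with $\rho$ except possibly at $v$.
\end{itemize}
By Lemma 3.1 and induction on $A$, the set $|A|_\rho$ is saturated, and it is classical when $A$ is a classical type. It depends only on the values of $\rho$ at the free variables of $A$. For a closed type we write $|A|$, or $|A|^P$ to display the pole.

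\begin{theo}
Suppose $x_1:A_1,\dots,x_m:A_m\vdash_{M2}t:A$. For every pole, every valuation $\rho$ and all $u_i\in|A_i|_\rho$, we have $t[u_1/x_1,\dots,u_m/x_m]\in|A|_\rho$.
\end{theo}
\begin{pf}
We use induction on the derivation, for all $\rho$ and $u_i$ at once. Rule (0) is Lemma 3.1, part 3). Rules (1) and (3) are immediate.

For (2), let $u\in|A|_\rho$. The term $((\lambda x\,t)[\overline u/\overline x])u$ reduces by (R1) to $t[\overline u/\overline x,u/x]$. This lies in $|B|_\rho$ by the induction hypothesis, and $|B|_\rho$ is saturated.

For (4), changing $\rho$ at $v$ does not change the sets $|A_i|_\rho$, so the induction hypothesis applies to each $\rho'$.

For (5), an induction on $A$ gives $|A[G/v]|_\rho=|A|_{\rho'}$, where $\rho'$ is $\rho$ modified to assign to $v$ the element or predicate defined by $G$ under $\rho$. If $v$ is a classical variable, then $G$ is a classical type and this predicate is classical. So $\rho'$ is a valuation in every case, and $|\forall vA|_\rho\subseteq|A|_{\rho'}$.

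For (6), $a\approx b$ implies $\rho(a)=\rho(b)$, so the two types have the same value.
\end{pf}

\section{The integers}

The two types of integers are
\begin{align*}
N[x]&=\forall X\{X(0),\ \forall y(X(y)\to X(sy))\to X(x)\},\\
N^C[x]&=\forall X_C\{X_C(0),\ \forall y(X_C(y)\to X_C(sy))\to X_C(x)\}.
\end{align*}
Since the equations are adequate, the elements $s^k(0)$ of $D$ are pairwise distinct. We write $k$ for $s^k(0)$, so that $\N\subseteq D$. Adequacy also shows that $d\notin\N$ implies $sd\notin\N$.

Say that a pair of terms $(a,b)$ is \emph{inductive} for a unary predicate $X$ if $a\in X(0)$ and $b\in X(d)\to X(sd)$ for every $d\in D$. By definition, $t\in|N[n]|$ if and only if $(t)ab\in X(n)$ for every predicate $X$ and every pair $(a,b)$ inductive for $X$. The set $|N^C[n]|$ has the same description, with $X$ restricted to classical predicates.

\subsection{The intuitionistic integers}

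\begin{lemma}
For every pole, if $t\in|N[n]|$ then $t\to_\beta\ch n$.
\end{lemma}
\begin{pf}
Take distinct variables $x,g$ which are not free in $t$. Put $X(k)=\{u\in L:u\simeq_\beta(g)^kx\}$ for $k\in\N$, and $X(d)=\emptyset$ for $d\notin\N$. These sets are saturated, and $(x,g)$ is inductive for $X$. So $(t)xg\in X(n)$, and $(t)xg\to_\beta(g)^nx$ by the Church--Rosser theorem.

Now suppose that $(u)y\to_\beta w$, where the variable $y$ is not free in $u$ and $w$ is not of the form $(w')y$. The reduction must at some point contract the outermost application. Thus $u\to_\beta\lambda y\,u'$ with $u'\to_\beta w$, and so $u\to_\beta\lambda y\,w$. Applying this twice gives first $(t)x\to_\beta\lambda g(g)^nx$, and then $t\to_\beta\ch n$.
\end{pf}

\subsection{The classical integers}

A \emph{classical integer of value $n$} is a closed term $\theta\in\LC$ such that $\vdash_{C2}\theta:N[n]$.

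\begin{lemma}
If $\theta$ is a classical integer of value $n$, then $\theta\in|N^C[n]|$ for every pole.
\end{lemma}
\begin{pf}
In a $C2$ derivation of $\theta:N[n]$, replace each predicate variable $X$ by $X_C$, and each atomic formula headed by a predicate symbol by $\perp$. This operation commutes with substitution and turns every formula into a classical type. It therefore yields an $M2$ derivation of $\theta:N^C[n]$, to which Theorem 3.1 applies.
\end{pf}

Given a pole $P$ and terms $a,b$, we define classical sets $I_k=I_k(P,a,b)$ by
\[
I_0=\{\pi:(a)\pi\in P\}^\perp,\qquad
I_{k+1}=\{\pi:(b)v\pi\in P\mbox{ for all }v\in I_k\}^\perp .
\]

\begin{lemma}
If $\theta\in|N^C[n]|^P$, then $(\theta)ab\in I_n(P,a,b)$ for all terms $a,b$.
\end{lemma}
\begin{pf}
Put $X(k)=I_k$ for $k\in\N$, and $X(d)=\emptyset^\perp=L$ for $d\notin\N$. This is a classical predicate. By the definition of the $I_k$, we have $a\in I_0$, and $(b)v\in I_{k+1}$ for every $v\in I_k$. If $d\notin\N$, then $X(sd)=L$. So $(a,b)$ is inductive for $X$.
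\end{pf}

\section{Storage operators}

\subsection{Storage operators for classical integers}

Fix a variable $f$. A closed term $T\in\LC$ is a \emph{storage operator for classical integers} if, for each $n\in\N$, some term $\tau\in\LC$ with $\tau\simeq_\beta\ch n$ has the following property: for every classical integer $\theta$ of value $n$, there is a substitution $\sigma$ such that $(T)\theta f\succ_C(f)\sigma(\tau)$.

\begin{theo}
If $\vdash_{M2}T:\forall x\{N^C[x]\to\neg\neg N[x]\}$, then $T$ is a storage operator for classical integers.
\end{theo}

The proof needs one lemma, which concerns families of terms. Let $J$ be a nonempty set, and let $(P_j)_{j\in J}$ be a family of poles of $\LC$.
\begin{itemize}
\item For each family $(v_j)_{j\in J}$ of terms of $\LC$, we introduce a new variable, called its \emph{name}. Let $L$ be the set of $\lambda C$-terms over the old variables and the names.
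\item For $t\in L$ and $j\in J$, let $t_j\in\LC$ be obtained by substituting, for each name free in $t$, the $j$-th member of the family that it names. For a stack $\pi$, we define $\pi_j$ member by member. Thus $((t)\pi)_j=(t_j)\pi_j$, and $t_j=t$ if $t\in\LC$.
\item Let
\[P=\{t\in L:\ t_j\in P_j\mbox{ for at least one }j\in J\}.\]
This is a pole of $L$, because $t\succ_Ct'$ implies $t_j\succ_Ct'_j$.
\end{itemize}

\begin{lemma}
If $\theta\in L$ and $\theta_j\in|N^C[n]|^{P_j}$ for every $j\in J$, then $\theta\in|N^C[n]|^P$.
\end{lemma}
\begin{pf}
Let $X$ be a classical predicate for the pole $P$, and let $(a,b)$ be inductive for $X$. Write $I^j_k$ for $I_k(P_j,a_j,b_j)$. By Lemma 4.3, $((\theta)ab)_j\in I^j_n$ for every $j$. It is therefore enough to prove, by induction on $k$, that
\[
\mbox{if $u\in L$ and $u_j\in I^j_k$ for every $j$, then $u\in X(k)$.}
\]
Write $X(k)=\Pi^\perp$, and suppose that $(u)\pi\notin P$ for some $\pi\in\Pi$. This means that $(u_j)\pi_j\notin P_j$ for every $j$.
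\begin{itemize}
\item Let $k=0$. Since $u_j\in I^j_0$, we get $(a_j)\pi_j\notin P_j$ for every $j$. So $(a)\pi\notin P$, which contradicts $a\in X(0)$.
\item Let $k>0$. Since $u_j\in I^j_k$, we can choose for every $j$ a term $v_j\in I^j_{k-1}$ such that $(b_j)v_j\pi_j\notin P_j$. Let $v$ be the name of the family $(v_j)_{j\in J}$. Then $(b)v\pi\notin P$. But $v\in X(k-1)$ by the induction hypothesis, so $(b)v\in X(k)$ and $(b)v\pi\in P$, a contradiction.
\end{itemize}
Hence $u\in X(k)$.
\end{pf}

\begin{pf}[Proof of Theorem 5.1]
Fix $n$. Let $J=\{\tau\in\LC:\tau\simeq_\beta\ch n\}$, and for $\tau\in J$ consider the pole
\[
P_\tau=\{t\in\LC:\ t\succ_C(f)\sigma(\tau)\mbox{ for some substitution }\sigma\}.
\]
Suppose that the conclusion fails for $n$. Then for every $\tau\in J$ we can choose a classical integer $\theta_\tau$ of value $n$ such that
\[
(T)\theta_\tau f\notin P_\tau. \tag{$*$}
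\]
Form $L$ and $P$ as above, and let $\theta$ be the name of the family $(\theta_\tau)_{\tau\in J}$. By Lemmas 4.2 and 5.1, $\theta\in|N^C[n]|^P$.

We claim that $f\in|\neg N[n]|^P$. Let $u\in|N[n]|^P$. By Lemma 4.1, $u\to_\beta\ch n$. Replace the finitely many names free in $u$ by distinct old variables which do not occur in $u$, and call the resulting term $\tau$. Then $\tau\in\LC$ and $\tau\to_\beta\ch n$, so $\tau\in J$. For every $j\in J$, the term $u_j$ is a substitution instance of $\tau$. In particular, for $j=\tau$, there is a $\sigma$ such that
\[((f)u)_\tau=(f)\sigma(\tau)\in P_\tau .\]
So $(f)u\in P$, which proves the claim.

Finally, $\vdash_{M2}T:N^C[n]\to\neg\neg N[n]$ by rule (5), so Theorem 3.1 gives $(T)\theta f\in P$. This says that $(T)\theta_\tau f\in P_\tau$ for some $\tau\in J$, contrary to $(*)$.
\end{pf}

\noindent\textbf{Remark.} The proof establishes that $\tau$ exists without describing it. The symbolic run of \cite{N} remains useful when one wants to compute $\tau$.

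\subsection{Other types for storage operators}

The same proof applies to two other types. Let
\begin{align*}
N&=\forall X\{X,(X\to X)\to X\},\\
N^C&=\forall X_C\{X_C,(X_C\to X_C)\to X_C\},\\
N^*[x]&=\forall X\{\neg X(0),\ \forall y(\neg X(y)\to\neg X(sy))\to\neg X(x)\}.
\end{align*}
Part 1) below contains Theorem 6.4 of \cite{N}, which is stated there for the propositional fragment of $M2$. Part 2), for $T$ typed in $AF2$, is Krivine's theorem on classical integers \cite{K94a}.

\begin{theo}
1) If $\vdash_{M2}T:N^C\to\neg\neg N$, then for each $n$ there are $m\in\N$ and $\tau\simeq_\beta\ch m$ such that, for every classical integer $\theta$ of value $n$, we have $(T)\theta f\succ_C(f)\sigma(\tau)$ for some substitution $\sigma$.\\
2) If $\vdash_{M2}T:\forall x\{N^*[x]\to\neg\neg N[x]\}$, then $T$ is a storage operator for classical integers.
\end{theo}
\begin{pf}
1) For every pole we have $|N^C[n]|\subseteq|N^C|$, as one sees by taking constant predicates. Moreover, every $t\in|N|$ reduces to a Church integer: in the proof of Lemma 4.1, interpret $X$ by the saturated set $\{u:u\simeq_\beta(g)^mx\mbox{ for some }m\}$.

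Now repeat the proof of Theorem 5.1, taking for $J$ the set of terms of $\LC$ which are $\beta$-equivalent to some Church integer. The two facts above give $\theta\in|N^C|^P$ and $f\in|\neg N|^P$. Hence $(T)\theta f\in P$, again contrary to $(*)$.

2) For every pole $P$ and every predicate $X$, the predicate $d\mapsto(X(d)\to P)$ is classical by Lemma 3.1. Hence $|N^C[n]|\subseteq|N^*[n]|$. In the proof of Theorem 5.1 we thus have $\theta\in|N^*[n]|^P$, and Theorem 3.1 again gives $(T)\theta f\in P$.
\end{pf}

\end{document}
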